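\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\textsf{LP}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Tightness of LP via Complementary Slackness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Sanghavi and Shah:
with i.i.d.\ exponential node weights, the edge-based linear programming
(LP) relaxation of the maximum weight independent set problem is integral
at almost all nodes of $G(n,c/n)$ for $c\le 2e$, and of the random
$r$-regular graph for $r\le4$. The key observation is that max-product
messages can be compared, edge by edge, with an optimal solution of the
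dual LP. This takes one short induction and replaces the exchange argument
on computation trees. What remains is one integral and one derivative. No
correlation decay theorem is invoked.
\end{abstract}

\section{Introduction}

A maximum weight independent set (MWIS) of a node-weighted graph is a set
of pairwise non-adjacent nodes whose total weight is as large as possible.
Finding one is NP-hard \cite{Karp}, so it is natural to ask how well the
simplest LP relaxation does on random instances.

Sanghavi and Shah \cite{SS} answered this for exponential weights on
sufficiently sparse random graphs: the LP optimum is integral at all but
$o(n)$ nodes. They showed that max-product belief propagation cannot settle
at a node where the LP is fractional, and then used the correlation decay
theory of Gamarnik, Nowicki and Swirszcz \cite{GNS} to show that it does
settle almost everywhere.

Here we prove their theorem in full by a more elementary argument. We keep
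the max-product messages, but treat them only as lower and upper bounds on
the dual variables. We never need to know what optimization problem they
solve, or how they depend on boundary conditions.

\subsection{Related Work}

Two lines of work are relevant: independent sets in sparse random graphs,
and the relation between max-product and linear programming.

In the unweighted $G(n,c/n)$, the leaf-removal analysis of Karp and Sipser
\cite{KS} has a threshold at $c=e$, where the second iterate of a decreasing
scalar map stops having a unique fixed point. Takabe and Hukushima \cite{TH}
locate the same threshold for the LP by methods of statistical mechanics.
For exponential weights, the thresholds $c=2e$ and $r=4$ are due to
\cite{GNS}. That paper studies an operator on distribution functions, relates
the fixed points of its square to correlation decay, and reduces the
exponential case to a scalar equation. Our recursion (\ref{eq:rec}) is their
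scalar equation after a change of variable, and we claim no novelty for it.
We derive it, and prove its convergence, directly.

The link between max-product and the MWIS relaxation, Corollary
\ref{cor:decide} below, is due to \cite{SS}; see also Sanghavi, Shah and
Willsky \cite{SSW}. Their proof interprets the estimates as optima on a
computation tree, exchanges the nodes of an alternating subtree, and perturbs
the LP optimum. Even and Halabi \cite{EH} extend the result to packing and
covering problems, using graph covers of large girth and a different exchange
argument. The use of complementary slackness to analyze max-product comes
from work on matchings by Sanghavi \cite{San} and by Bayati, Borgs, Chayes
and Zecchina \cite{BBCZ}, who sum the slackness conditions along alternating
paths in a computation tree. A resemblance between max-product and dual
coordinate descent is noted in \cite{SSW}. We have not found the edge-by-edge
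comparison of Theorem \ref{thm:dual} in earlier work.

\subsection{Our Contributions and Paper Organization}

Our contribution is a new proof of the following main theorem of \cite{SS}.

\begin{theorem}[Sanghavi and Shah]\label{thm:main}
Let $G$ be the Erd\H{o}s--R\'enyi graph $G(n,c/n)$ with fixed $c\le 2e$, or
the uniformly random $r$-regular graph $G(n,r)$ with $r\le4$ and $rn$ even.
Independently of $G$, give the nodes i.i.d.\ exponential weights of mean $1$,
and pick a node $i$ uniformly at random. For every $\eps>0$ there is an
$N(\eps)$ such that, for $n\ge N(\eps)$,
\[
\Pr\big[\,x_i^*\in\{0,1\}\text{ for every optimum $x^*$ of the edge-based LP}\,\big]
\ \ge\ 1-\eps .
\]
\end{theorem}

By Markov's inequality, it follows that with high probability only $o(n)$
nodes are fractional. The proof has two parts.
\begin{enumerate}
\item On any graph, the messages into a node with $x_i^*>0$ lie below the
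dual variables at even times. The messages into a node with $x_i^*<1$ lie
above them at odd times. This is Theorem \ref{thm:dual}. It takes the place
of the computation tree, the exchange argument and the LP perturbation.
\item On the random graphs, the probability that a node's weight exceeds its
incoming messages is governed by the single number $\E e^{-\gamma}$, where
$\gamma$ is a message. This number converges as time goes on, which gives
Theorem \ref{thm:random}. It takes the place of the correlation decay theorem
and the comparison of boundary conditions.
\end{enumerate}

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:dual} and
\ref{sec:random} prove the two parts, and Section \ref{sec:together} combines
them. Beyond LP duality, we use only the standard fact that these random
graphs are locally trees; its proof is recalled in the appendix.

\section{Preliminaries: MWIS, the LP and its dual, and max-product}
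\label{sec:prelim}

Let $G=(V,E)$ be a finite graph with weights $w_i>0$, and write $\cN(i)$ for
the set of neighbors of $i$. The edge-based relaxation of the MWIS problem
is\footnote{The bound $x_i\le1$ is not written in \cite{SS}. It is implied by
the other constraints unless $i$ is isolated, and in that case it is needed
for an optimum to exist.}
\[
\LP:\qquad \max\ \sum_{i\in V}w_ix_i
\quad\text{over } x\in[0,1]^V,\qquad
\text{s.t. } x_i+x_j\le1\ \text{ for all }(i,j)\in E .
\]

\begin{lemma}[Complementary slackness]\label{lem:cs}
For each optimum $x^*$ of \LP\ there are numbers $y_{ij}=y_{ji}\ge0$,
$(i,j)\in E$, with slacks $s_i=w_i-\sum_{j\in\cN(i)}y_{ij}\ge0$, such that
\[
\text{\rm(a)}\ \ x_i^*<1\ \Rightarrow\ s_i=0,
\qquad\qquad
\text{\rm(b)}\ \ y_{ij}>0\ \Rightarrow\ x_i^*+x_j^*=1 .
\]
\end{lemma}

\begin{proof}
The vector $z=1-x^*$ minimizes $\sum_i w_iz_i$ subject to $z\ge0$ and
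$z_i+z_j\ge1$ on edges. (The bounds $z_i\le1$ can be dropped, since
truncating at $1$ keeps feasibility and does not raise the cost.) The dual
program maximizes $\sum_{E} y_{ij}$ subject to $y\ge0$ and
$\sum_{j}y_{ij}\le w_i$. By LP duality \cite[Chapter 7]{Sch} it has an
optimum $y$, and a positive variable in either optimum makes the
corresponding constraint of the other program tight. These are (a) and (b).
\end{proof}

The max-product messages are defined on directed edges by
\begin{equation}\label{eq:mp}
\gamma^0_{j\to i}=0,\qquad
\gamma^{t}_{j\to i}=\Big(w_j-\sum_{k\in\cN(j)\setminus\{i\}}
\gamma^{t-1}_{k\to j}\Big)_+\quad(t\ge1),
\end{equation}
where $a_+=\max(a,0)$. Put $S_i^t=\sum_{j\in\cN(i)}\gamma^t_{j\to i}$. The
max-product estimate at node $i$ and time $t$ is $1$ if $w_i>S_i^t$, is $0$
if $w_i<S_i^t$, and is undecided otherwise. Our clock starts at $0$ and that
of \cite{SS} at $1$, so even and odd are interchanged.

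\section{Max-product: Dual bounds and tightness of \LP}\label{sec:dual}

In this section the graph and the positive weights are arbitrary.

\begin{theorem}\label{thm:dual}
Let $x^*$ be an optimum of \LP, and let $y$ be as in Lemma \ref{lem:cs}. For
all $t\ge0$, $i\in V$ and $j\in\cN(i)$:
\begin{enumerate}
\item if $t$ is even and $x_i^*>0$, then $\gamma^t_{j\to i}\le y_{ij}$;
\item if $t$ is odd and $x_i^*<1$, then $\gamma^t_{j\to i}\ge y_{ij}$.
\end{enumerate}
\end{theorem}

Summing over $j$ gives $S_i^t\le w_i-s_i\le w_i$ in the first case, and
$S_i^t\ge w_i-s_i=w_i$ in the second. The contrapositives are what we need.

\begin{corollary}\label{cor:decide}
For every even $t$, every node $i$ and every optimum $x^*$ of \LP,
\[
w_i<S_i^t\ \Rightarrow\ x_i^*=0,
\qquad\qquad
w_i>S_i^{t+1}\ \Rightarrow\ x_i^*=1 .
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
We use induction on $t$. The case $t=0$ holds because $y\ge0$. For $t\ge1$,
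substituting $w_j=s_j+\sum_{k\in\cN(j)}y_{jk}$ into (\ref{eq:mp}) gives
\[
\gamma^{t}_{j\to i}=\Big(y_{ij}+s_j+\sum_{k\in\cN(j)\setminus\{i\}}
\big(y_{jk}-\gamma^{t-1}_{k\to j}\big)\Big)_+ .
\]

Let $t$ be even and $x_i^*>0$. Then $x_j^*<1$. So $s_j=0$ by (a), and every
term of the sum is at most $0$ by part 2 at time $t-1$. Hence
$\gamma^t_{j\to i}\le y_{ij}$.

Let $t$ be odd and $x_i^*<1$. Messages are nonnegative, so we may assume
$y_{ij}>0$. Then $x_j^*=1-x_i^*>0$ by (b), so every term of the sum is at
least $0$ by part 1 at time $t-1$. As $s_j\ge0$, we get
$\gamma^t_{j\to i}\ge y_{ij}$.
\end{proof}

\section{Max-product on Random Weighted Graphs}\label{sec:random}

\subsection{Result}

\begin{theorem}\label{thm:random}
In the setting of Theorem \ref{thm:main}, there is a convergent sequence
$(p_t)_{t\ge0}$ such that, for each fixed $t$,
\[
\lim_{n\to\infty}\Pr[w_i>S_i^t]=\lim_{n\to\infty}\Pr[w_i\ge S_i^t]=p_t .
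\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:random}}

A graph with no edges has $p_t=1$, so assume $c>0$ or $r\ge1$. Let $\cT$ be
the Galton--Watson tree in which the number of children has generating
function $\psi$ at the root and $\phi$ at all other nodes, where
\[
\psi(q)=\phi(q)=e^{-c(1-q)}\ \text{ for }G(n,c/n),\qquad
\psi(q)=q^r,\ \ \phi(q)=q^{r-1}\ \text{ for }G(n,r).
\]
Give its nodes i.i.d.\ exponential weights of mean $1$. The sum $S_i^t$
depends only on the weighted ball of radius $t$ around $i$, and this ball
converges in total variation to the corresponding ball of $\cT$ (Lemma
\ref{lem:local}). So we may compute both limits at the root of $\cT$.

\medskip\noindent\textbf{The recursion.}
If $w$ is exponential of mean $1$ and $s\ge0$ is fixed, then
\begin{equation}\label{eq:int}
\E\,e^{-(w-s)_+}=(1-e^{-s})+\int_s^\infty e^{-(u-s)}e^{-u}\,du
=1-\tfrac12e^{-s}.
\end{equation}
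Let $q_t=\E e^{-\gamma}$, where $\gamma$ is the time-$t$ message from a
non-root node of $\cT$ to its parent. This message depends only on the
weighted subtree rooted at the sender. Hence the messages that a node
receives from its children are i.i.d., and are independent of its own weight
and its number of children. Their sum $S$ therefore has
$\E e^{-S}=\phi(q_t)$ at a non-root node, and $\E e^{-S}=\psi(q_t)$ at the
root. By (\ref{eq:mp}) and (\ref{eq:int}),
\begin{equation}\label{eq:rec}
q_0=1,\qquad q_{t+1}=f(q_t),\qquad\text{where } f(q)=1-\tfrac12\phi(q).
\end{equation}
At the root, $\Pr[w>S]=\Pr[w\ge S]=\E e^{-S}$. So both limits equal
$p_t=\psi(q_t)$, and it remains to show that $q_t$ converges.

\medskip\noindent\textbf{Convergence.}
The map $h=f\circ f$ is smooth and nondecreasing from $[0,1]$ to itself. So
the even and the odd subsequences of $(q_t)$ are monotone, and each converges
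to a fixed point of $h$. We check that
\[
h'(q)=\tfrac14\,\phi'(q)\,\phi'(f(q))<1
\]
at all but at most one $q\in[0,1]$. Then $h(q)-q$ is strictly decreasing, so
the fixed point is unique and the two limits agree.
\begin{itemize}
\item For $G(n,c/n)$, put $z=c\,\phi(q)/2$, which is strictly increasing in
$q$. Then $h'(q)=\frac c2\,ze^{-z}\le\frac{c}{2e}\le1$, and the first
inequality is strict unless $z=1$.
\item For $G(n,r)$, put $d=r-1$. If $d=0$ then $h'=0$. If $1\le d\le3$, then
$qf(q)\le q-q^4/2\le\frac34\,2^{-1/3}<\frac35$, the maximum of $q-q^4/2$
being at $q^3=\frac12$. Hence
\[
h'(q)=\tfrac{d^2}{4}\big(qf(q)\big)^{d-1}
\le\tfrac{d^2}{4}\big(\tfrac35\big)^{d-1}\le0.81 .
\]
\end{itemize}
This proves Theorem \ref{thm:random}. \qed

\subsection{Proof of Theorem \ref{thm:main}: combining the two parts}
\label{sec:together}

Choose an even $t$ with $p_t-p_{t+1}<\eps$. By Corollary \ref{cor:decide},
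the events $\{w_i<S_i^t\}$ and $\{w_i>S_i^{t+1}\}$ are disjoint, and on
either of them every optimum of \LP\ is integral at $i$. By Theorem
\ref{thm:random}, the probability of their union tends to
$(1-p_t)+p_{t+1}>1-\eps$. \qed

\medskip\noindent\textbf{Remark.}
The same two events also yield the algorithmic conclusions of \cite{SS}. Let
$U$ be the set of nodes at which neither event occurs, so that
$\Pr[i\in U]\le\eps$ for large $n$.

First, the update (\ref{eq:mp}) reverses order, and $\gamma^0\le\gamma^u$ for
all $u$. Applying it $t$ and $t+1$ times gives
$\gamma^t\le\gamma^u\le\gamma^{t+1}$ for all $u\ge t$. So outside $U$, the
max-product estimate equals $x_i^*$ from time $t$ on.

Second, the set $I=\{j:w_j>S_j^{t+1}\}$ is independent, because $x^*=1$ on
it. Its weight falls short of the value of \LP, and hence of the MWIS weight,
by at most $\sum_{j\in U}w_j$. By the Cauchy--Schwarz inequality and
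$\E w_j^2=2$, this sum has expectation at most $n\sqrt{2\eps}$. In
particular, the values of \LP\ and of the MWIS differ by $o(n)$ in
expectation.

\appendix

\section{Local structure of the random graphs}

The following fact is standard. It holds for all fixed $c>0$ and $r\ge1$,
and involves neither the weights nor the LP.

\begin{lemma}\label{lem:local}
Fix $t$. As $n\to\infty$, the subgraph induced on the nodes within distance
$t$ of $i$, viewed as an unlabeled graph rooted at $i$, converges in total
variation to $\cT$ cut off at depth $t$.
\end{lemma}

\noindent Since the weights are i.i.d.\ and independent of the graph, the
same then holds for the weighted balls.

\begin{proof}
In $G(n,c/n)$, run breadth-first search from $i$ to depth $t$, and fix an
ordered rooted tree $\tau$ with $k$ nodes and depth at most $t$. If $m\le k$
nodes have been found when a node is processed, its number of new neighbors
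is $\mathrm{Binomial}(n-m,c/n)$, which tends to $\mathrm{Poisson}(c)$. So the
probability that the search tree is $\tau$ tends to the probability that
$\cT$ cut off at depth $t$ is $\tau$. Given this search tree, its nodes span
an additional edge with probability at most $k^2c/n$. The limiting
probabilities sum to $1$ over all $\tau$, so the convergence is in total
variation.

For $G(n,r)$, give each node $r$ half-edges and pair all half-edges uniformly
at random. The result is a simple graph with probability tending to
$e^{-(r^2-1)/4}>0$, and conditioned on this it is distributed as $G(n,r)$
\cite{Bol}. Reveal, in breadth-first order, the partners of all half-edges at
nodes within distance $t$ of $i$. This takes a bounded number of steps, and
each step reaches a previously found node with probability $O(1/n)$. If no
step does, the ball is the $r$-regular tree of depth $t$. Conditioning on
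simplicity multiplies the failure probability by at most a constant.
\end{proof}

\end{document}
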